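\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\remark}{\medskip\par\noindent{\bf Remark.~~}}
\newcommand{\claim}[1]{\medskip\par\noindent{\bf Claim #1.}}

\title{A stability theorem for Hamiltonian transversals\\ in multi-partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transversal of an $r$-partite graph is a subgraph induced by one vertex from each part.
We prove a stability theorem for $r$-partite graphs in which any two parts have density greater than $1/2$ and no transversal is Hamiltonian.
When $r$ is large, such a graph is close to two dense pieces which cut almost every part in half.
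As an application, we prove the Multipartite Dirac Conjecture of Badakhshian, Falgas-Ravry and Sharifzadeh in a stronger form.
For all large $r$ we determine the exact density that forces a Hamiltonian transversal, which is $\frac12+\frac1{8r^2}+O(r^{-3})$, together with all extremal graphs.
\end{abstract}

\section{Introduction}
\noindent A graph is Hamiltonian if it has a cycle through all of its vertices.
Dirac \cite{Dirac} proved that every graph on $r\geq3$ vertices with minimum degree at least $r/2$ is Hamiltonian.
Unions of two cliques and complete bipartite graphs show that the constant $1/2$ is best possible.

We study the corresponding problem for multi-partite graphs.
Let $[r]=\{1,\ldots,r\}$.
A {\it weighted $r$-partite graph} is a finite $r$-partite graph $G$ with parts $V_1,\ldots,V_r$ and positive vertex weights $w$ such that $w(V_i)=1$ for $i\in[r]$.
The weight of an edge $uv$ is $w(u)w(v)$.
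The {\it density} $d_{ij}$ is the total weight of the edges between $V_i$ and $V_j$, and $d(G)=\min_{i\neq j}d_{ij}$.
A {\it transversal} of $G$ is a subgraph induced by one vertex from each part.
Define
$$\pi(r):=\sup\{d(G): G\mbox{ is weighted $r$-partite and has no Hamiltonian transversal}\}.$$
Rational weights can be simulated by repeating vertices, so ordinary $r$-partite graphs give the same supremum.

Extremal problems in multi-partite graphs were studied in the 1970s by Bollob\'as, Erd\H{o}s and Straus \cite{BES74} and by Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES75}.
The version with a density condition on each pair of parts is due to Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT}, who settled the first case.

\begin{theorem}[Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT}]
We have $\pi(3)=(\sqrt5-1)/2$.
\end{theorem}

Pfender \cite{Pfender} and Narins and Tran \cite{NT} considered a fixed subgraph when the number of parts is large.
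Nagy \cite{Nagy} and Csikv\'ari and Nagy \cite{CN} considered spanning subgraphs in which each vertex must come from a prescribed part.
Their results give $\pi(r)<3/4$, and we know of no earlier upper bound on $\limsup\pi(r)$ below $3/4$.
Badakhshian, Falgas-Ravry and Sharifzadeh \cite{BFS} began the study of connected and Hamiltonian transversals.
The limiting threshold for connected transversals was then found in \cite{Lengler}.
For Hamiltonian transversals, it was observed in \cite{BFS} that $\pi(r)>1/2$ for every $r\geq4$, and the following conjecture was posed.

\begin{conjecture}[Multipartite Dirac Conjecture \cite{BFS}]\label{conj}
We have $\lim_{r\to\infty}\pi(r)=1/2$.
\end{conjecture}

Our approach follows the multi-partite stability method of Chen, Lu and Yuan \cite{CLY}.
They showed that a nearly extremal $K_t$-free multi-partite graph is described by a second partition, whose classes may cut through the given parts subject to balance conditions.
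They obtained exact results by analysing the few vertices that do not fit this partition.
We prove a stability theorem of the same type for Hamiltonicity.

\begin{theorem}[Stability Theorem]\label{stability}
For every $\epsilon>0$ there exists $r_0$ with the following property.
If $r\geq r_0$ and $G$ is a weighted $r$-partite graph with $d(G)>1/2$ and no Hamiltonian transversal, then $V(G)$ has a partition $(A,B)$ such that
\begin{itemize}
\item the edges between $A$ and $B$ have total weight at most $\epsilon r^2$, and
\item $|w(A\cap V_i)-1/2|\leq\epsilon$ for all but at most $\epsilon r$ indices $i\in[r]$.
\end{itemize}
\end{theorem}

\remark The inequality $d(G)>1/2$ has to be strict.
Let $r$ be odd, let $V_i=\{a_i,b_i\}$ with equal weights, and join $a_i$ to $b_j$ whenever $i\neq j$.
This graph is bipartite, so it has no Hamiltonian transversal.
It has density $1/2$ and is far from the structure in Theorem~\ref{stability}.

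\medskip

For $r\geq4$, let $p=p_r\in(1/2,1)$ and $q=q_r$ be defined by
\begin{equation}\label{pq}
q=p^2+(1-p)^2\qquad\mbox{and}\qquad(r-2)(2p-1)\,q=p\,(1-q).
\end{equation}
The solution is unique by Proposition~\ref{construction}.

\medskip

\noindent{\bf Example.} Let $n=r-2$. The graph $G_r$ has the following parts.
\begin{itemize}
\item For $i\in[n]$, $V_i=\{a_i,b_i\}$ with $w(a_i)=p$ and $w(b_i)=1-p$.
\item $X=\{x_0,x_1,\ldots,x_n\}$ with $w(x_0)=1-n(2p-1)$ and $w(x_i)=2p-1$ for $i\in[n]$.
\item $Y=\{y,y'\}$ with $w(y)=q/p$ and $w(y')=1-q/p$.
\end{itemize}
The sets $\{a_1,\ldots,a_n,y\}$ and $\{b_1,\ldots,b_n\}$ are cliques.
Every vertex of $X$ is joined to $b_1,\ldots,b_n$ and to $y'$.
The remaining edges are $x_0y$ and $x_ia_i$ for $i\in[n]$.

\medskip

A {\it blow-up} of a weighted graph is obtained by replacing each vertex by a set of twins in the same part with the same total weight.
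As an application of Theorem~\ref{stability}, we prove Conjecture~\ref{conj} in the following exact form.

\begin{theorem}\label{main}
Let $r$ be sufficiently large. Then
$$\pi(r)=q_r=\frac12+\frac1{8r^2}+O\left(\frac1{r^3}\right).$$
Moreover, a weighted $r$-partite graph $G$ with $d(G)\geq q_r$ has no Hamiltonian transversal if and only if it is a blow-up of $G_r$.
\end{theorem}

\remark The arXiv version of \cite{BFS} states the lower bound $\pi(r)\geq p^2+(1-p)^2$, where $p$ is the root of a cubic equation that can be written as $(r-2)(2p-1)q=1-q$.
That bound equals $\frac12+\frac1{2r^2}+O(r^{-3})$, so Theorem~\ref{main} shows that it is too large when $r$ is large.
The equation differs from (\ref{pq}) by one factor of $p$.
It is exactly what the above example yields if the weight of $a_i$ is left out of the weight of the edge $x_ia_i$.
We therefore believe that the discrepancy is an arithmetic slip, and we claim no novelty for the example.
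The conclusion $\pi(r)>1/2$ is unaffected.
Our contribution is the upper bound and the uniqueness, for which we need $r$ to be very large.

\medskip

Section~\ref{sec2} contains notation and some lemmas.
In Section~\ref{sec3} we verify the example and give a sufficient condition for spanning paths.
Theorem~\ref{stability} is proved in Section~\ref{sec4}, and Theorem~\ref{main} in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}
\subsection{Definitions and notation}
\noindent Let $G$ be a weighted $r$-partite graph with vertex set $V$.
We identify a part with its index.
For $I\subseteq[r]$ and $S\subseteq V$, let
$$V_I=\bigcup\nolimits_{i\in I}V_i,\qquad w_I(S)=w(S\cap V_I)/|I|,\qquad \mu(S)=w(S)/r.$$
We call $\mu(S)$ the {\it measure} of $S$.
The {\it degree} of a vertex $v$ is $\mu(N(v))$.
For $S,T\subseteq V$, let $e(S,T)$ be the sum of $\mu(u)\mu(v)$ over all adjacent pairs $(u,v)\in S\times T$.

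We often use two simple facts.
If $\mu(S)>|F|/r$, then $S$ has a vertex outside $V_F$.
If $d(G)>1/2$, then the weighted average degree in each part exceeds $\frac12-\frac1{2r}$, and hence so does $e(V,V)$.

A path or cycle is {\it proper} if its vertices lie in different parts, and we say that it {\it uses} these parts.
Thus $G$ has a Hamiltonian transversal if and only if some proper cycle uses all parts.
A set $C\subseteq V$ is a {\it $(\gamma,L)$-core} if the following hold for every $F\subseteq[r]$ with $|F|\leq\gamma r$.
\begin{itemize}
\item[(C1)] Any two vertices of $C$ in different parts are joined by a proper path in $G[C]$ with at most $L$ inner vertices, none of them in $V_F$.
\item[(C2)] The graph $G[C\setminus V_F]$ contains a proper cycle of length $3$ or $5$.
\end{itemize}

\subsection{Some lemmas}
\noindent The first lemma symmetrizes the parts one at a time.
It is a small variant of a reduction in \cite{BSTT,Nagy}.

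\begin{lemma}\label{symm}
For every $C\subseteq V$ there are non-negative weights $w'$ with $w'(V_i)=1$, supported on at most $r+1$ vertices of each part, that give the same values of all $d_{ij}$ and all $w(C\cap V_i)$.
\end{lemma}
\begin{proof}
Fix $i$. Assign to $v\in V_i$ the vector in $\mathbb R^r$ whose coordinates are $w(N(v)\cap V_j)$ for $j\neq i$ and the indicator of $v\in C$.
By Carath\'eodory's theorem, the weighted average of these vectors is a convex combination of at most $r+1$ of them.
Use its coefficients as the new weights on $V_i$.
This changes none of the listed quantities, so we may repeat it for $i=1,\ldots,r$.
\end{proof}

\begin{lemma}[Erd\H{o}s and Gallai \cite{EG}]\label{EG}
A graph with $N$ vertices and more than $(k-1)N/2$ edges contains a path with $k$ edges.
\end{lemma}

The next proposition bounds the contribution of vertices of small degree.

\begin{proposition}\label{junk}
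Let $r\geq20$, let $J$ be a set of vertices of degree at most $0.03$, and let $I\subseteq[r]$ with $|I|\geq0.49r$.
Then $w_I(N(v))\leq0.07$ for every $v\in J$.
Moreover, the total weight of the edges between $V_i$ and $V_j$ that meet $J$, averaged over distinct $i,j\in I$, is at most $0.14\,w_I(J)$.
\end{proposition}
\begin{proof}
Each $v\in J$ satisfies $w(N(v))\leq0.03r\leq0.07(|I|-1)$, which gives the first statement.
The sum of the weights in question over all ordered pairs $(i,j)$ is at most $2\cdot0.07(|I|-1)\cdot|I|\,w_I(J)$, which gives the second.
\end{proof}

A sparse cut that is balanced overall is balanced in almost every part.

\begin{proposition}\label{cut}
Let $0<\epsilon<1$, $c=\epsilon^4/4$ and $d(G)\geq1/2$.
If $(A,B)$ is a partition of $V$ with $|\mu(A)-1/2|\leq c$ and $e(A,B)\leq c$, then it satisfies the conclusion of Theorem~\ref{stability}.
\end{proposition}
\begin{proof}
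The edges between $A$ and $B$ have total weight $r^2e(A,B)\leq cr^2$.
Let $x_{ij}$ be the weight of those that join $V_i$ and $V_j$, and let $\delta_i=w(A\cap V_i)-1/2$.
Then $1/2\leq d_{ij}\leq1/2+2\delta_i\delta_j+x_{ij}$.
Hence $2|\delta_i\delta_j|\leq x_{ij}$ whenever $\delta_i>0>\delta_j$.

Let $\delta^{\pm}=\frac1r\sum_i\max\{\pm\delta_i,0\}$.
Summing over these pairs gives $2\delta^+\delta^-\leq c$, and we also have $|\delta^+-\delta^-|\leq c$.
So $\frac1r\sum_i|\delta_i|\leq\sqrt{2c}+c\leq2\sqrt c=\epsilon^2$.
Thus $|\delta_i|>\epsilon$ for at most $\epsilon r$ indices.
\end{proof}

\section{Properties of dense multi-partite graphs}\label{sec3}

\noindent We first check the example.

\begin{proposition}\label{construction}
For $r\geq4$, equation (\ref{pq}) has a unique solution $p\in(1/2,1)$.
All densities of $G_r$ equal $q$, and no blow-up of $G_r$ has a Hamiltonian transversal.
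Moreover, $(r-2)(2p-1)=1/2+O(1/r)$ and $q=\frac12+\frac1{8r^2}+O(r^{-3})$.
\end{proposition}
\begin{proof}
Let $n=r-2$.
The function $n(2p-1)q-2p^2(1-p)$ is negative at $p=1/2$ and positive at $p=1$.
Its derivative on $[1/2,1]$ is at least $n-1/2$, so it has a unique root.
We have $1/2<q<p$ and $n(2p-1)=p(1-q)/q<1$, so all weights of $G_r$ are positive.
It also follows that $2p-1=O(1/r)$.
The two estimates now follow from (\ref{pq}) and $q=\frac12+\frac12(2p-1)^2$.

For distinct $i,j\in[n]$, the densities are
$$d_{ij}=p^2+(1-p)^2,\quad d_{Xi}=1-p+(2p-1)p,\quad d_{Yi}=\frac qp\,p,\quad d_{XY}=1-\frac qp\,n(2p-1).$$
Each of them equals $q$.

Consider a transversal of $G_r$.
If it contains $y'$, then $y'$ has only one neighbour in it.
Otherwise, split it into its vertices in $\{a_1,\ldots,a_n,y\}$ and its vertices in $\{b_1,\ldots,b_n\}\cup X$.
Both sides are non-empty, and at most one edge joins them.
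So it is not Hamiltonian.
A blow-up of $G_r$ has the same transversals up to isomorphism.
\end{proof}

The following lemma will be used in the proofs of both theorems.
Its proof uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, with absorbers built from odd cycles as in \cite{KO,Montgomery}.
Here an absorber takes in a part rather than a specified vertex.

\begin{lemma}\label{completion}
For all $0<\gamma\leq1/2$ and $L\geq1$ there exist $\rho=\rho(\gamma,L)>0$ and $r_1$ such that the following holds.
Let $G$ be a weighted $r$-partite graph with $r\geq r_1$ and $d(G)\geq1/2$.
Let $C$ be a $(\gamma,L)$-core that meets every part, and suppose that $w(C\cap V_i)\geq0.3$ for all but at most $\rho r$ indices $i$.
Then any $s,t\in C$ in different parts are joined by a proper path that uses all parts.
In particular, $G$ has a Hamiltonian transversal.
\end{lemma}
\begin{proof}
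Let $M=(L+3)^2$ and $\rho=\gamma/(10M)$.
Call a part {\it good} if $w(C\cap V_i)\geq0.3$, and {\it bad} otherwise.
Take $w'$ from Lemma~\ref{symm}, and let $Z$ consist of $s$, $t$ and the vertices of $C$ with positive $w'$-weight.
Then $|Z|\leq r(r+1)+2$, and $Z$ meets every good part.

We first set aside some parts for later connections.
By repeated use of (C1), any two vertices of $Z$ in different parts are joined by at least $\gamma r/(2L)$ proper paths whose sets of inner parts are pairwise disjoint, have size at most $L$, and avoid the parts of $s$ and $t$.
(A path without inner vertices may be repeated.)
Put each part other than those of $s$ and $t$ into a set $R$ independently with probability $\rho$.
By Chernoff's inequality and a union bound over the pairs in $Z$, we can fix $R$ such that $|R|\leq2\rho r$ and every such pair has at least $\lambda r$ of its paths with all inner parts in $R$.
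Here $\lambda=\rho^L\gamma/(4L)$.

\claim{1} Let $j\in F\subseteq[r]$ with $|F|+M\leq\gamma r$.
There are proper paths $Q_j^-$ and $Q_j^+$ with the same two ends, both in $C$, such that $Q_j^-$ uses at most $M$ parts, none of them in $F$, and $Q_j^+$ uses the same parts together with $j$.

\medskip

Take $x\in C\cap V_j$.
By (C2), there is a proper cycle of length $3$ or $5$ in $G[C\setminus V_F]$.
Let $vv'$ be one of its edges.
By (C1), we can join $x$ to $v$ and to $v'$ through new parts outside $F$.
The two arcs of the cycle between $v$ and $v'$ have different parities.
So one of them completes a proper odd cycle through $x$ in $G[C]$, of length at most $2L+6$.
Write this cycle as
$$x,\ u_0,\ u_1,\ \ldots,\ u_k,\ z,\ v_k,\ \ldots,\ v_1,\qquad\mbox{where }0\leq k\leq L+1.$$
For each $i\in[k]$, use (C1) to join $u_i$ and $v_i$ by a path $P_i$ through new parts outside $F$.
Define
$$Q_j^-=u_0\,u_1P_1v_1\,v_2P_2u_2\,u_3P_3v_3\cdots z,\qquad Q_j^+=u_0\,x\,v_1P_1u_1\,u_2P_2v_2\,v_3P_3u_3\cdots z.$$
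Both are paths, since $z$ is adjacent to $u_k$ and $v_k$.
For $k=0$ they are $u_0z$ and $u_0xz$.
They use at most $2L+6+L(L+1)\leq M$ parts.
This proves Claim 1.

\medskip

Choose a vertex of $C$ in each bad part that is not in $R$ and contains neither $s$ nor $t$.
Next choose $Q_j^-$ and $Q_j^+$ for all $j\in R$, one after another, and then a vertex $z_0\in Z$ in an unused part outside $R$.
By (C1), join the chosen vertices and the paths $Q_j^-$ into one proper path $P_0$ from $s$ to $z_0$.
In all these steps we forbid $R$, the parts of $s$ and $t$, and the parts already used.
At most $2M(3\rho r+2)+2\rho r+1\leq\gamma r-M$ parts are ever forbidden, so all the steps are possible.
Let $U$ be the set of parts that are not in $R$, are not used by $P_0$, and do not contain $t$.
All parts in $U$ are good.

\claim{2} Every set of $N\geq300$ good parts contains a proper path with at least $N/200$ vertices and both ends in $Z$.

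\medskip

With respect to $w'$, the edges between two good parts that meet $C$ have weight at least $0.5-0.7^2=0.01$.
Choose one vertex from each of the $N$ parts independently according to $w'$.
For some outcome, the chosen vertices span at least $0.01\binom N2$ edges that meet $Z$.
By Lemma~\ref{EG}, these edges contain a path with at least $0.01(N-1)$ edges.
After deleting at most one vertex at each end, both ends are in $Z$.
This proves Claim 2.

\medskip

Apply Claim 2 repeatedly until fewer than $300$ parts of $U$ are left, and take a vertex of $Z$ in each of those.
This partitions $U$ among $O(\log r)$ proper paths with ends in $Z$.
Join $P_0$, these paths and $t$ into one proper path, using connections whose inner parts are in $R$.
This is possible because only $O(L\log r)<\lambda r$ parts of $R$ are ever used, and each of them blocks at most one of the $\lambda r$ connections available to a pair.
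Finally, replace $Q_j^-$ by $Q_j^+$ for every $j\in R$ that is still unused.
We obtain a proper path from $s$ to $t$ that uses all parts.

For the last statement, take $st$ to be an edge of $G[C]$, which exists by (C2).
\end{proof}

\section{Proof of Theorem~\ref{stability}}\label{sec4}

\noindent We may assume that $\epsilon<1$. Let $c=\epsilon^4/4$.
By Proposition~\ref{cut}, it is enough to find a Hamiltonian transversal in every $G$ with $d(G)>1/2$ such that
\begin{equation}\label{nocut}
\mbox{no set $A\subseteq V$ satisfies $|\mu(A)-1/2|\leq c$ and $e(A,V\setminus A)\leq c$.}
\end{equation}
We will construct a core to which Lemma~\ref{completion} applies.
Let $\eta=\min\{c/10,10^{-7}\}$ and define
$$\gamma_1=\eta^2/4,\qquad\rho_k=\rho(\gamma_k/2,\,2k+2),\qquad\gamma_{k+1}=\min\{\gamma_k,\ \eta\rho_k\}.$$
Only indices $k\leq2/\eta+3$ will occur, and $r$ is large in terms of all these constants.

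\claim{1} There are non-empty sets $C_0,T\subseteq V$ such that $\mu(N(u)\cap T)\geq1/2-2\eta$ for all $u\in C_0$, and $\mu(N(v)\cap C_0)\geq\gamma_1$ for all $v\in T$.

\medskip

\begin{proof}
Let $D$ be the set of vertices of degree at least $1/2-\eta$.
Since $e(V,V)>\frac12-\frac1{2r}$, we have $\mu(D)\geq\eta/2$.
Start with $C_0=D$ and $T=V$.
As long as some vertex of one of the two sets violates its inequality, delete it from that set.

Consider the adjacent pairs $(u,v)$ such that $v$ is deleted from $T$ and $u$ is later deleted from $C_0$.
For each deleted $u$, the corresponding vertices $v$ have measure more than $\eta$.
For each deleted $v$, the corresponding vertices $u$ have measure less than $\gamma_1$.
Hence the vertices deleted from $C_0$ have measure at most $\gamma_1/\eta=\eta/4$.
So $C_0$ stays non-empty, and therefore so does $T$.
\end{proof}

For $k\geq1$, let
$$C_k=C_{k-1}\cup\{v\in V:\mu(N(v)\cap C_{k-1})\geq\gamma_k\}.$$
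Then $T\subseteq C_1$, and in particular $\mu(C_1)\geq1/2-2\eta$.

\claim{2} For $k\geq1$, the set $C_k$ satisfies (C1) with $\gamma=\gamma_k/2$ and $L=2k+2$.

\medskip

\begin{proof}
Let $u,v\in C_k$ lie in different parts, and let $|F|\leq\gamma_kr/2$.
We forbid $F$ and the parts already used, including those of $u$ and $v$.
Fewer than $\gamma_kr$ parts are ever forbidden.
A vertex of $C_i\setminus C_{i-1}$ with $i\leq k$ thus has a neighbour in $C_{i-1}$ in an allowed part.
So we can walk from $u$ to some $u'\in C_0$ and from $v$ to some $v'\in C_0$, in at most $k$ steps each.

Let $S=N(u')\cap T$ and $S'=N(v')\cap T$.
If $\mu(S\cap S')\geq\eta$, then $u'$ and $v'$ have a common neighbour in $T$ in an allowed part, and we are done.
Otherwise $|\mu(S)-1/2|\leq3\eta$ and $\mu(S\cup S')\geq1-5\eta$.
If every edge between $S$ and $S'$ met a forbidden part, then $e(S,V\setminus S)\leq5\eta+2\eta\leq c$, contrary to (\ref{nocut}).
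Hence $u'$ and $v'$ are joined by a path with two inner vertices in $T$, both in allowed parts.
\end{proof}

By the pigeonhole principle, there is an odd $k\leq2/\eta+1$ with $\mu(C_{k+2}\setminus C_k)\leq\eta$.
Fix this $k$, and let $C=C_{k+1}$ and $h=\mu(C_k)$.
We have
\begin{equation}\label{closed}
e(C_k,V\setminus C_k)\leq\eta+\gamma_{k+1}\leq2\eta.
\end{equation}
Since $h\geq1/2-2\eta$, it follows from (\ref{nocut}) that $h>1/2+c$.

\claim{3} The set $C$ meets every part, and $w(C\cap V_i)\geq0.3$ for all but at most $\rho_{k+1}r$ indices $i$.

\medskip

\begin{proof}
Every part contains a vertex of degree more than $\frac12-\frac1{2r}$.
Its neighbours in $C_k$ have measure at least $c-\frac1{2r}\geq\gamma_{k+1}$, so it belongs to $C$.

Let $U=\{i:w(C\cap V_i)<0.3\}$, and suppose that $|U|>\rho_{k+1}r$.
Let $\kappa=w_U(C)<0.3$.
Choose a vertex $a$ according to $w_U$ and, independently, a vertex $b$ according to $\mu$.
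They are adjacent with probability more than $\frac12-\frac1{2r}$.

We bound this probability from above.
The event that $a\in C$ and $b\in C_k$ has probability $\kappa h$.
The event that $a\notin C$ and $b\notin C_k$ has probability $(1-\kappa)(1-h)$.
Each of the three remaining cases contributes at most $\eta$:
\begin{itemize}
\item if $a\notin C$, then $\mu(N(a)\cap C_k)<\gamma_{k+1}\leq\eta$;
\item $b\in C_{k+2}\setminus C_k$ with probability at most $\eta$;
\item if $b\notin C_{k+2}$, then $w_U(N(b)\cap C)\leq\gamma_{k+2}r/|U|\leq\eta$.
\end{itemize}
So $a$ and $b$ are adjacent with probability at most
$$\kappa h+(1-\kappa)(1-h)+3\eta=\tfrac12-2\left(h-\tfrac12\right)\left(\tfrac12-\kappa\right)+3\eta\leq\tfrac12-0.1c,$$
a contradiction.
\end{proof}

The next claim is where the strict inequality $d(G)>1/2$ is needed.

\claim{4} The set $C$ satisfies (C2) with $\gamma=\gamma_{k+1}/2$.

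\medskip

\begin{proof}
Suppose that $|F|\leq\eta r$ and that $G[C\setminus V_F]$ has no proper cycle of length $3$ or $5$.
Then $C'=C_k\setminus V_F$ spans no triangle.
We use the maximum degree argument of F\"uredi \cite{Furedi}.
Take $v_0\in C'$ with $\mu(N(v_0)\cap C')$ maximum.
Let $B_0=N(v_0)\cap C'$, $A_0=C'\setminus B_0$, $a=\mu(A_0)$ and $b=\mu(B_0)$.
Since $B_0$ is independent and $e(A_0,C')\leq ab$, we have
\begin{equation}\label{mantel}
e(C',C')\leq e(A_0,B_0)+ab\leq2ab\leq h^2/2.
\end{equation}
Together with (\ref{closed}), this gives $1/2-\eta\leq e(V,V)\leq h^2/2+(1-h)^2+6\eta$.
That is, $(1-h)(3h-1)\leq14\eta$, and so $1-h\leq28\eta$.
Hence $\mu(V\setminus C')\leq29\eta$ and $e(C',C')\geq1/2-59\eta$.
Now (\ref{mantel}) and $ab\leq1/4$ imply
\begin{equation}\label{bip}
a,b\geq0.4\qquad\mbox{and}\qquad ab-e(A_0,B_0)\leq59\eta.
\end{equation}

Let $\theta=0.01$ and define
$$A_1=\{v\notin V_F:\mu(N(v)\cap B_0)\geq\theta\},\qquad B_1=\{v\notin V_F:\mu(N(v)\cap A_0)\geq\theta\}.$$
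Both sets lie in $C$.
They are disjoint: as $\theta^2>59\eta$, by (\ref{bip}) a common vertex would form a triangle with a vertex of $A_0$ and a vertex of $B_0$.

Suppose that $uv$ is an edge inside $A_1$.
By (\ref{bip}), all vertices of $A_0$, apart from a set of measure $118\eta/\theta<0.1$, are adjacent to all of $B_0$ apart from a set of measure $\theta/2$.
Choose such a vertex $z$ outside the parts of $u$ and $v$.
Its common neighbours in $B_0$ with $u$, and those with $v$, form two sets of measure at least $\theta/2$.
This gives a proper cycle of length $5$ in $G[C\setminus V_F]$, a contradiction.
So $A_1$ is independent, and by the same argument so is $B_1$.

Let $J=V\setminus(V_F\cup A_1\cup B_1)$.
Every vertex of $J$ has degree at most $2\theta+29\eta\leq0.03$.
For $i\notin F$, let $\alpha_i$, $\beta_i$ and $\zeta_i$ be the weights of $A_1$, $B_1$ and $J$ in $V_i$.
Choose $I\subseteq[r]\setminus F$ with $|I|\geq0.49r$ such that the numbers $\alpha_i-\beta_i$, $i\in I$, are all non-negative or all non-positive.
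For distinct $i,j\in I$, the edges between $V_i$ and $V_j$ that avoid $J$ have weight at most
$$\alpha_i\beta_j+\alpha_j\beta_i\leq\frac{(\alpha_i+\beta_i)(\alpha_j+\beta_j)}2=\frac{(1-\zeta_i)(1-\zeta_j)}2\leq\frac12-\frac{\zeta_i+\zeta_j}4.$$
By Proposition~\ref{junk}, the average of $d_{ij}$ over these pairs is at most $\frac12-\frac12w_I(J)+0.14\,w_I(J)\leq\frac12$.
This contradicts $d(G)>1/2$.
\end{proof}

By Claims 2 and 4, $C$ is a $(\gamma_{k+1}/2,2k+4)$-core.
By Claim 3 and Lemma~\ref{completion}, $G$ has a Hamiltonian transversal.
This proves Theorem~\ref{stability}.\hfill$\square$

\section{Application}\label{sec5}

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $r$ be large, and let $G$ be a weighted $r$-partite graph with $d(G)\geq q$ and no Hamiltonian transversal.
By Proposition~\ref{construction}, it is enough to show that $G$ is a blow-up of $G_r$.
Let $\tau=10^{-4}$, $\theta=0.01$ and $n=r-2$.
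We may assume that $1/2<q<p\leq1/2+\tau$.

Apply Theorem~\ref{stability} with a sufficiently small absolute constant $\epsilon$, and let $(A',B')$ be the resulting partition.
Then $|\mu(A')-1/2|\leq2\epsilon$ and
$$\mu(A')^2+\mu(B')^2-e(A',A')-e(B',B')\leq3\epsilon.$$
Let $A_0=\{v\in A':\mu(A'\setminus N(v))\leq\sqrt\epsilon\}$, and define $B_0\subseteq B'$ in the same way.
Then $\mu(V\setminus(A_0\cup B_0))\leq3\sqrt\epsilon$.
Call a part {\it typical} if both $A_0$ and $B_0$ have weight at least $1/2-\tau$ in it.
By Markov's inequality and the choice of $\epsilon$, the following hold.
\begin{itemize}
\item[$(a)$] $\mu(A_0),\mu(B_0)\geq1/2-\tau$.
\item[$(b)$] $\mu(A_0\setminus N(v))\leq\tau$ for $v\in A_0$, and $\mu(B_0\setminus N(v))\leq\tau$ for $v\in B_0$.
\item[$(c)$] At most $\min\{\tau,\rho/2\}\,r$ parts are not typical, where $\rho=\rho(10^{-3},3)$.
\end{itemize}
Define
$$A=\{v:\mu(N(v)\cap A_0)\geq\theta\},\quad B=\{v:\mu(N(v)\cap B_0)\geq\theta\},\quad J=V\setminus(A\cup B).$$
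Then $A_0\subseteq A$ and $B_0\subseteq B$.
Vertices of $J$ have degree at most $0.03$, so every part meets $A\cup B$.
From $(a)$ and $(b)$ we also get the following.
\begin{itemize}
\item[$(d)$] Suppose that at most $r/200$ parts are forbidden. Then $A_0$ contains a triangle in allowed parts, and any two vertices of $A$ in different parts are joined by a proper path with three inner vertices, all in $A_0$ and in allowed parts. The same holds for $B$ and $B_0$.
\end{itemize}
Let $\mathcal X$ be the set of parts disjoint from $A$, and $\mathcal Y$ the set of parts disjoint from $B$.
These two sets are disjoint, and by $(c)$ each has size at most $\tau r$.

\claim{1} No proper path with at least $2$ and at most $r/1000$ vertices has both ends in $A$ and uses all parts in $\mathcal X$.
The same holds for $B$ and $\mathcal Y$.

\medskip

\begin{proof}
Suppose that $Q$ is such a path, and delete the parts of its inner vertices.
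By $(d)$, the remaining vertices of $A$ form a $(10^{-3},3)$-core of the remaining graph, and this core meets every remaining part.
By $(c)$ and Lemma~\ref{completion}, the ends of $Q$ are joined by a proper path that uses all remaining parts.
Together with $Q$, it gives a Hamiltonian transversal.
\end{proof}

Applying Claim 1 to an edge of $A_0$ and to an edge of $B_0$, we see that $\mathcal X$ and $\mathcal Y$ are non-empty.
Call a pair of parts {\it crossing} if some edge between them has one end in $A$ and the other end in $B$.

\claim{2} Any two crossing pairs have a common part.

\medskip

\begin{proof}
Suppose that $ab$ and $a'b'$ are edges using four different parts, with $a,a'\in A$ and $b,b'\in B$.
Choose a vertex of $B$ in each part of $\mathcal X$ that contains neither $b$ nor $b'$.
By $(d)$, there is a proper path from $b$ to $b'$ through all the chosen vertices that avoids the parts of $a$ and $a'$.
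Adding $a$ and $a'$ gives a proper path with at most $4\tau r+7$ vertices, contrary to Claim 1.
\end{proof}

Vertices of $B\setminus A$ have degree at most $0.52$, and the average degree in each part exceeds $0.499$.
Using also the symmetric statement, we get
\begin{equation}\label{heavy}
w(B\cap X)\geq0.9\ \mbox{ for }X\in\mathcal X,\qquad w(A\cap Y)\geq0.9\ \mbox{ for }Y\in\mathcal Y.
\end{equation}
As $d_{XY}>1/2$, every pair $\{X,Y\}$ with $X\in\mathcal X$ and $Y\in\mathcal Y$ is crossing.
Fix such a pair, and relabel so that the other parts are $V_1,\ldots,V_n$.

We have $A\cap B=\emptyset$.
Indeed, a vertex of $A\cap B$ would lie in $V_{[n]}$ and have a neighbour in $B_0\cap V_{[n]}$, giving a crossing pair disjoint from $\{X,Y\}$.
Let $\alpha_i$, $\beta_i$ and $\zeta_i$ be the weights of $A$, $B$ and $J$ in part $i$.
Let $\alpha_I$, $\beta_I$ and $\zeta_I$ be their averages over $i\in I$, so that $\alpha_I+\beta_I+\zeta_I=1$.
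By $(c)$, if $|I|\geq0.49r$, then $\alpha_I$ and $\beta_I$ are within $3\tau$ of $1/2$.

\claim{3} Let $I\subseteq[n]$ with $|I|\geq0.49r$, and suppose that $I\cup\{Y\}$ contains no crossing pair.
Then $\alpha_I\geq p$ and $\zeta_I\leq(\alpha_I-p)/10$.

\medskip

\begin{proof}
Every $y\in Y$ satisfies $w_I(N(y))\leq\alpha_I+\zeta_I$.
For $y\in A$ this holds because $y$ has no neighbour in $B\cap V_I$, and for $y\in J$ it follows from Proposition~\ref{junk}.
Averaging over $y$ gives $\alpha_I+\zeta_I\geq q$, so $\beta_I<1/2$.

The average of $\alpha_i\alpha_j$ over distinct $i,j\in I$ is at most $\alpha_I^2$, and similarly for $\beta$.
So averaging $d_{ij}$ and using Proposition~\ref{junk}, we get
\begin{equation}\label{avg}
q\leq\alpha_I^2+\beta_I^2+0.14\zeta_I.
\end{equation}
If $\alpha_I\leq1/2$, then the right-hand side is at most $(1-\zeta_I)/2+0.14\zeta_I\leq1/2$, which is impossible.
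So $\alpha_I>1/2$.
Since $\beta_I^2=(1-\alpha_I)^2-\zeta_I(1-\alpha_I+\beta_I)$, inequality (\ref{avg}) gives
$$0.8\zeta_I\leq\alpha_I^2+(1-\alpha_I)^2-q=2(\alpha_I-p)(\alpha_I+p-1).$$
The claim follows because $0<\alpha_I+p-1\leq4\tau$.
\end{proof}

By Claim 2, either all crossing pairs contain $X$, or all contain $Y$, or they form a triangle on $X$, $Y$ and some $j\in[n]$.
In the last case, let $I=[n]\setminus\{j\}$.
Claim 3 gives $\alpha_I>1/2$, and its version with $A,Y$ replaced by $B,X$ gives $\beta_I>1/2$, a contradiction.
By symmetry, we may assume that all crossing pairs contain $X$.
Then $\mathcal X=\{X\}$.

For each part $j\neq X$, let $W_j$ be the set of vertices of $X$ with a neighbour in $A\cap V_j$, and let $t_j=w(W_j)$.
By Claim 1, the sets $W_j$ are pairwise disjoint.
There is no edge between $X\setminus W_j$ and $A\cap V_j$, so
\begin{equation}\label{tj}
\alpha_j(1-t_j)\leq1-d_{Xj}\leq1-q.
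\end{equation}
Let $\sigma=\sum_{j\in[n]}t_j\leq1$.
Let $I$ consist of $\lceil n/2\rceil$ indices $j\in[n]$ with the smallest values of $\alpha_j$.
Write $a=\alpha_I$, $z=\zeta_I$ and $m=\max_{j\in I}\alpha_j$.
By Claim 3, we have $m\geq a\geq p$ and $z\leq(a-p)/10$.
We now bound $\sigma$ from both sides.

\claim{4} We have $\sigma\geq n\left(1-\frac{1-q}a\right)$, and the inequality is strict if $m>a$.
Moreover, $\sigma-t_j\geq0.24$ for every $j\in[n]$, and $\mathcal Y=\{Y\}$.

\medskip

\begin{proof}
By (\ref{tj}),
\begin{equation}\label{tlower}
t_j\geq\frac{\alpha_j-(1-q)}m\ \mbox{ for }j\in I,\qquad t_j\geq1-\frac{1-q}m\ \mbox{ for }j\in[n]\setminus I.
\end{equation}
With $\kappa=|I|/n\leq0.51$, it follows that
$$\frac\sigma n\geq1-\kappa-\frac{1-q-\kappa a}m.$$
Since $\kappa a<1-q$, the right-hand side is strictly increasing in $m$.
At $m=a$ it equals $1-(1-q)/a$, which proves the first statement.

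For $j\in[n]\setminus I$ we have $t_j\geq1-(1-q)/p=2p-1$.
So for every $j\in[n]$, Proposition~\ref{construction} gives $\sigma-t_j\geq(\lfloor n/2\rfloor-1)(2p-1)\geq0.24$.

Finally, (\ref{heavy}) and (\ref{tj}) show that $t_j\geq4/9$ for every $j\in\mathcal Y$.
If $\mathcal Y$ contained a part other than $Y$, then $w(X)\geq8/9+0.24>1$, which is impossible.
\end{proof}

For $y\in Y$, let $f(y)=w_I(N(y))$ and $g(y)=w(X\setminus N(y))$.

\claim{5} Every $y\in Y$ satisfies $g(y)\geq\frac\sigma a\,(f(y)-z)$.
The inequality is strict if $y\in J$ and $y$ has a neighbour in $(A\cup B)\cap V_{[n]}$.

\medskip

\begin{proof}
Suppose that $y$ has a neighbour in $A\cap V_j$ with $j\in[n]$.
Then $y$ has no neighbour in $W_i$ for any $i\in[n]\setminus\{j\}$.
Otherwise there would be a proper path with four vertices that has both ends in $A$ and uses $X$, contrary to Claim 1.

If $y\in A$, then $y$ has neighbours in $A$ in at least two of $V_1,\ldots,V_n$.
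So $y$ has no neighbour in $W_1\cup\cdots\cup W_n$, and $g(y)\geq\sigma$.
Also $f(y)\leq a+z$, since $Y$ forms no crossing pair with a part in $I$.
This gives the inequality.

Now let $y\in J$.
By Proposition~\ref{junk} and $\sigma/a\leq2$, the right-hand side is at most $0.14$.
If $y$ has a neighbour in $A\cap V_{[n]}$, then $g(y)\geq0.24$ by Claim 4.
If $y$ has a neighbour in $B\cap V_{[n]}$, then it has none in $B\cap X$, by Claim 1 and $\mathcal Y=\{Y\}$.
In this case $g(y)\geq0.9$ by (\ref{heavy}).
If neither holds, then $f(y)\leq z$ and the inequality is trivial.
\end{proof}

The weighted average of $f$ over $Y$ is at least $q$, and that of $g$ is at most $1-q$.
Hence Claims 4 and 5 give
\begin{equation}\label{squeeze}
n\left(1-\frac{1-q}a\right)\leq\sigma\leq\frac{(1-q)\,a}{q-z}.
\end{equation}
Let $\Delta=a-p\geq0$. The left-hand side of (\ref{squeeze}) equals
$$n(2p-1)+\frac{n(1-q)\Delta}{ap}\geq n(2p-1)+n\Delta.$$
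By (\ref{pq}) and $z\leq\Delta/10$, the right-hand side equals
$$\frac{(1-q)p}q+\frac{1-q}q\cdot\frac{q\Delta+pz}{q-z}\leq n(2p-1)+2\Delta.$$
Therefore $\Delta=0$.
So $a=p$, $z=0$, and equality holds throughout (\ref{squeeze}).

It remains to identify $G$.
By Claim 4 we have $m=p$, and all inequalities in (\ref{tlower}) are equalities.
Together with (\ref{tj}), this shows that $\alpha_j=p$ and $t_j=2p-1$ for all $j\in[n]$.
Thus any $\lceil n/2\rceil$ indices may be chosen as $I$, and so $\zeta_j=0$ for all $j\in[n]$.

For distinct $i,j\in[n]$, the bound $d_{ij}\geq q$ now forces all edges between $A\cap V_i$ and $A\cap V_j$, and all edges between $B\cap V_i$ and $B\cap V_j$.
Equality holds in (\ref{tj}), so $X$ is completely joined to $B\cap V_j$, and $W_j$ is completely joined to $A\cap V_j$.

Finally, the average of $f$ equals $q$, and equality holds in Claim 5 for every $y\in Y$ and every choice of $I$.
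So each $y\in A\cap Y$ is adjacent exactly to $A\cap V_{[n]}$ and to $X\setminus(W_1\cup\cdots\cup W_n)$.
Each $y\in J\cap Y$ is adjacent exactly to $X$.
The average of $f$ then gives $w(A\cap Y)=q/p$.
Hence $G$ is a blow-up of $G_r$, and Theorem~\ref{main} is proved.\hfill$\square$

\end{document}
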